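# The exact range of validity of the Dat–Orlik formula for extensions of generalized Steinberg representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every isotropic semisimple group over a non-archimedean local field, we determine all commutative rings over which the Dat–Orlik formula for Ext groups of generalized Steinberg representations holds. Banality is necessary but not sufficient, and the hypothesis *bon* is not necessary. The main tool is a filtration of the Ext complex, valid over every $\mathbb Z[1/p]$-algebra. We also use it to compute all the Ext groups in a family of non-banal cases.

## 1. Introduction

Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be the group of $F$-points of a connected semisimple $F$-group of $F$-rank $r\ge1$. Fix a maximal split torus and a minimal parabolic subgroup $P$ containing it, with unipotent radical $U$ and opposite radical $\bar U$. Let $\Phi\supset\Delta$ be the relative roots and simple roots, and $W$ the Weyl group. For $I\subset\Delta$, let $P_I\supset M_I$ be the standard parabolic and Levi subgroups. For a nonzero commutative ring $R$, put
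$$i_I=C^\infty(P_I\backslash G,R),\qquad v_I=i_I\Big/\sum_{I'\supsetneq I}i_{I'}.$$
All Ext groups are taken in the category of smooth $R$-representations. Writing $I\triangle J$ for the symmetric difference, consider the statement
$$(\mathrm{DO}_R)\qquad \operatorname{Ext}^n_G(v_I,v_J)\cong\begin{cases}R&n=|I\triangle J|,\\0&\text{otherwise,}\end{cases}\qquad\text{for all }I,J\subset\Delta .$$
A prime is *banal* if it divides the pro-order of no compact subgroup of $G$.

### Previous results

Orlik [O, Theorem 1] proved $(\mathrm{DO}_R)$ for self-injective $R$ under four hypotheses. The two main ones are:

- all non-banal primes are invertible in $R$;
- $R$ is *bon*: $q^j-1\in R^\times$ for $1\le j\le\max n_\alpha$, where $\sum n_\alpha\alpha$ is the sum of the positive roots with multiplicities.

Dat [D1] independently proved the formula for banal and bon rings, without self-injectivity. To my knowledge these remain the best general results.

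For $\mathrm{GL}_n$ with $q$ of order $n$ modulo $\ell$, Dat [D2, §2.3] showed that some of Orlik's computations of Ext groups between the $v_J$ and the $i_I$ persist modulo $\ell$. Colmez, Dospinescu, Hauseux and Nizioł [CDHN] treated $\operatorname{Ext}^1$ when $p$ is nilpotent in $R$. Cunningham and Steele [CS] studied the Ext algebra in characteristic zero.

### New results

For $u\in W$ put
$$A(u)=\{\alpha\in\Delta:u^{-1}\alpha>0\},\quad C(u)=\{\alpha\in\Delta:u\alpha\in\Delta\},\quad D(u)=\{\alpha\in\Delta:u\alpha<0\}.$$
The group $U_u=U\cap u^{-1}\bar Uu$ is normalized by $M_{C(u)}$. Define
$$\chi_u:M_{C(u)}\to q^{\mathbb Z},\qquad \chi_u(m)=|\det(\operatorname{Ad}m\mid\operatorname{Lie}U_u)|_F^{-1}.$$
For a prime $\ell\ne p$, put
$$W_\ell=\{u\in W:\ \chi_u\equiv1\bmod\ell\ \text{ on }M_\emptyset\}.$$
Call a reflection in $W$ *extremal* if it fixes all simple roots but one.

**Theorem 1.** *$(\mathrm{DO}_R)$ holds if and only if every prime $\ell$ that is not invertible in $R$ satisfies both of the following conditions.*

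*(i) $\ell$ is banal.*

*(ii) $W_\ell$ is the group generated by a possibly empty set of extremal reflections, at most one from each irreducible component of $\Phi$.*

**Corollary 2.** *Let $G$ be split. Then $(\mathrm{DO}_R)$ holds if and only if $p\in R^\times$ and, for each irreducible component of $\Phi$, with Coxeter number $h$, the following integer is invertible in $R$:*
$$\prod_{j=1}^{h}(q^j-1)\ \ \text{in type }A,\qquad\qquad (q^h-1)\prod_{j=1}^{h-2}(q^j-1)\ \ \text{in all other types.}$$

For example, let $e$ be the order of $q$ modulo $\ell$. For $E_8$, the hypothesis *bon* requires $e>270$, whereas the formula holds over $\mathbb F_\ell$ exactly when $e=29$ or $e>30$. For $\mathrm{SL}_n$, the condition $e>\lfloor n^2/4\rfloor$ is replaced by $e>n$. For $G_2(\mathbb Q_2)$, the formula fails at the banal prime $5$.

The main tool needs no banality. Let $W(I,J)$ be the set of $u\in W$ such that
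$$A(u)\setminus uC(u)\subset I\subset A(u),\qquad D(u)\subset J\subset D(u)\cup C(u).$$
Put $I_u=C(u)\cap u^{-1}I$ and $J_u=C(u)\cap J$. For $K\subset C\subset\Delta$, let $i^C_K$ and $v^C_K$ be the analogues of $i_K$ and $v_K$ for $M_C$.

**Theorem 3.** *Let $p\in R^\times$, and choose a total order on $W$ refining the Bruhat order. Then $R\!\operatorname{Hom}_G(v_I,v_J)$ has an increasing filtration indexed by $W$. The graded piece $\mathrm{gr}_u$ is acyclic if $u\notin W(I,J)$. If $u\in W(I,J)$ and $C=C(u)$, then*
$$\mathrm{gr}_u\simeq R\Gamma\big(M_C,\ v^C_{J_u\cup(C\setminus I_u)}\otimes\chi_u\big)\,[-|J_u\setminus I_u|].$$

It gives the complete answer at the non-banal boundary $e=h$.

**Theorem 4.** *Let $G$ be split, adjoint and simple, with Coxeter number $h$. Suppose that $q$ has order $h$ modulo $\ell$, and let $R=\mathbb Z_{(\ell)}$. Then*
$$\operatorname{Ext}^n_G(v_I,v_J)\cong\begin{cases}R&n=|I\triangle J|,\\ R/(q^h-1)&n=2hm+|J|-|I|,\ m\ge1,\\0&\text{otherwise.}\end{cases}$$

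In the other cases where $(\mathrm{DO}_R)$ fails, we do not determine all the Ext groups.

We follow Orlik in resolving the $v_I$ by the $i_I$ and in using the Bruhat filtration of Bernstein–Zelevinsky and Casselman. His hypotheses make all terms with $u\ne1$ vanish. We keep these terms, and index them in a way that is compatible with both resolutions.

## 2. Orbits and resolutions

Put ${}^IW=\{w: I\subset A(w)\}$, the set of minimal representatives of $W_I\backslash W$. The $P$-orbits on $P_I\backslash G$ are the cells $P_I\backslash P_IwP\cong U_w$, for $w\in{}^IW$. Call a pair $(I,J)$ *$u$-admissible* if
$$I\subset A(u),\qquad J\subset D(u)\cup u^{-1}I.$$

We recall two facts from [GP, §2.1]. First, if $d$ is minimal in $W_IdW_J$, the elements of ${}^IW\cap W_IdW_J$ are the products $dy$, where $y\in W_J$ is minimal in $W_{J\cap d^{-1}I}\,y$, and lengths add. This set therefore has a largest element in the right weak order, hence in the Bruhat order. Second, for $w\in{}^IW$ and $\alpha\in\Delta$, the element $ws_\alpha$ is longer than $w$ and lies in ${}^IW$ exactly when $w\alpha$ is positive and not in $I$.

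It follows that the largest element is the unique $u$ in the double coset for which $(I,J)$ is $u$-admissible. We denote the corresponding $P_J$-orbit by $O_u(I,J)=P_I\backslash P_IuP_J$.

Let $\Omega\subset W$ be a lower set for the Bruhat order. Let $Z_\Omega(I,J)$ be the union of the $O_u(I,J)$ over those $u\in\Omega$ for which $(I,J)$ is $u$-admissible.

**Lemma 2.1.** *Let $I\subset I'$ and $J\subset J'$.*

*(a) The set $Z_\Omega(I,J)$ is closed, contains $Z_\Omega(I,J')$, and projects into $Z_\Omega(I',J)$.*

*(b) If $(I,J')$ is $u$-admissible, then so is $(I,J)$, and $O_u(I,J)$ is open in $O_u(I,J')$.*

*(c) If $(I,J)$ and $(I',J)$ are $u$-admissible, the projection $O_u(I,J)\to O_u(I',J)$ is a homeomorphism.*

*Proof.* The set $Z_\Omega(I,\emptyset)$ is the image of the compact set $\bigcup_{w\in\Omega}P\backslash PwP$, and $Z_\Omega(I,J)=\bigcap_{g\in P_J}Z_\Omega(I,\emptyset)g$. This gives (a).

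Now take $\Omega=\{w\le u\}$. Then $O_u(I,J)=Z_\Omega(I,J)\setminus Z_{\Omega\setminus\{u\}}(I,J)$ is open in $Z_\Omega(I,J)$, which contains $O_u(I,J')$. This gives (b).

For (c), a point of $O_u(I,J)$ above the point $P_{I'}u$ lies in a cell indexed by some $yu\le u$ with $y\in W_{I'}$. Since $u\in{}^{I'}W$, we get $y=1$. The cell of $u$ projects bijectively. So the projection is an equivariant bijection of homogeneous spaces, hence a homeomorphism. ∎

We use repeatedly that a cube of identity maps, indexed by an interval of subsets, has exact total complex unless the interval is a single point. The next lemma is known (see [SS], [O], [GK]). Its proof applies equally to Levi subgroups.

**Lemma 2.2.** *Over any $R$, the cube with $i_{I'}$ in degree $-|I'\setminus I|$, for $I\subset I'\subset\Delta$, resolves $v_I$. The $R$-module $v_I$ is free, and its formation commutes with base change.*

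*Proof.* Filter the cube using the quotients $C^\infty(Z_\Omega(I',\emptyset),R)$, for a maximal chain of lower sets $\Omega$. The graded piece at $u$ is the cube of identity maps of the free module $C_c^\infty(U_u,R)$, indexed by $I\subset I'\subset A(u)$. It is exact unless $A(u)=I$, in which case it is concentrated in degree $0$. Compatibility with base change is clear from the definition of $v_I$. ∎

Suppose now that $p\in R^\times$. Fix an open pro-$p$ subgroup $\mathsf K_1\subset G$, and put $\mathcal Q_n=R[(G/\mathsf K_1)^{n+1}]$ with the usual differential. Let $H\subset G$ be a closed subgroup. As an $H$-module, $\mathcal Q_n$ is a sum of modules compactly induced from open pro-$p$ subgroups of $H$. An $R$-free smooth representation of such a pro-$p$ group is projective: decompose it using the idempotents of a decreasing basis of open normal subgroups.

Hence $\mathcal Q\otimes V$ is a projective resolution of every $R$-free smooth $H$-module $V$. In particular,
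$$\Gamma(H,V):=\operatorname{Hom}_H(\mathcal Q,V)$$
computes $R\Gamma(H,V)$ for every smooth $V$. This model is strictly functorial for restriction to closed subgroups.

## 3. Cohomology of Levi subgroups

Let $M=M_K$. It acts properly and cocompactly on its extended Bruhat–Tits building, which is contractible [T]. Triangulate the building so that the stabilizer $M_\sigma$ of each simplex fixes it pointwise. The chain complex resolves the trivial module and gives a spectral sequence
$$E_1^{a,b}=\bigoplus_{\dim\sigma=a,\ \sigma\bmod M}H^b(M_\sigma,V)\ \Longrightarrow\ H^{a+b}(M,V).\tag{3.1}$$
There are finitely many orbits of simplices, and the $M_\sigma$ are compact and open.

**Lemma 3.1.** *If $V$ is a torsion-free smooth $\mathbb Z[M]$-module, then $R\Gamma(M,V)\otimes^L_{\mathbb Z}R\simeq R\Gamma(M,V\otimes R)$ for every $R$. If $V$ is a character over $\mathbb Z[1/p]$, each $H^n(M,V)$ is finitely generated over $\mathbb Z[1/p]$.*

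*Proof.* By the above resolution, we may replace $M$ by a compact open subgroup $\mathsf K$. The first claim follows because the continuous cochains are $C^\infty(\mathsf K^n,\mathbb Z)\otimes V$. For the second, pass to the finite quotient of $\mathsf K$ by a small open normal pro-$p$ subgroup. ∎

Let ${}^\circ M$ be the intersection of the kernels of the $|\psi|_F$, for $\psi$ a rational character of $M$. Then $M_K/{}^\circ M_K$ is a lattice of rank $|\Delta\setminus K|$. Since $M_K$ is generated by $M_\emptyset$ and root groups, we have $M_K=M_\emptyset\,{}^\circ M_K$. In particular, for $u\in W_\ell$ the character $\chi_u$ is trivial modulo $\ell$ on all of $M_{C(u)}$.

Let $k$ be $\mathbb Q$, $\mathbb F_\ell$ or $\mathbb Z_{(\ell)}$, and put $Y_K=\operatorname{Hom}(M_K/{}^\circ M_K,k)$. The following lemma adapts [O, Proposition 9 and Theorem 12].

**Lemma 3.2.** *(a) Suppose the pro-orders of the compact subgroups of $M_K$ are invertible in $k$. Then $H^*(M_K,k)=\bigwedge^*Y_K$. If $\chi$ is a character of $M_K/{}^\circ M_K$ with $\chi(m)-1\in k^\times$ for some $m$, then $H^*(M_K,\chi)=0$.*

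*(b) Suppose $|W|\in k^\times$, and let $K\subset C$. The cube of restriction maps with $\bigwedge^*Y_{K'}$ in position $-|K'\setminus K|$, for $K\subset K'\subset C$, has cohomology only in position $0$. This cohomology is the graded module $\bigwedge^*(k^{\Delta\setminus C})[-|C\setminus K|]$.*

*Proof.* (a) The group ${}^\circ M_K$ acts properly on the reduced building of $M_K$. The quotient is a closed alcove modulo a finite group of affine maps, so it is contractible. The analogue of (3.1) gives $H^*({}^\circ M_K,k)=k$. Hence $H^*(M_K,\chi)=H^*(M_K/{}^\circ M_K,\chi)$, and both assertions are standard for a lattice.

(b) First let $k$ be a field. Restriction embeds $Y_K$ in $Y_\emptyset^{W_K}$. Both spaces have dimension $|\Delta\setminus K|$, because $|W|$ is invertible. So the $Y_{\{\alpha\}}$ are $r$ hyperplanes with zero intersection, and $Y_K=\bigcap_{\alpha\in K}Y_{\{\alpha\}}$. If $\omega_\alpha$ generates $Y_{\Delta\setminus\{\alpha\}}$, then $(\omega_\alpha)_{\alpha\notin K}$ is a basis of $Y_K$. By Nakayama's lemma this also holds over $\mathbb Z_{(\ell)}$.

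The cube now splits according to the monomials $\bigwedge_{\alpha\in S}\omega_\alpha$. The summand for $S$ is a cube of identity maps indexed by $K\subset K'\subset C\setminus S$. It is exact unless $C\setminus S=K$. ∎

The group $W$ is a subquotient of the stabilizer of a special vertex, so a banal prime does not divide $|W|$. Thus for $k=\mathbb Q$, or $k=\mathbb F_\ell$ with $\ell$ banal, Lemmas 2.2 and 3.2 and Shapiro's lemma give
$$H^*(M_C,v^C_K)\cong{\textstyle\bigwedge^*}(k^{\Delta\setminus C})[-|C\setminus K|].\tag{3.2}$$

## 4. Proof of Theorem 3

Let $p\in R^\times$. By Frobenius reciprocity,
$$X(I,J):=\operatorname{Hom}_G(\mathcal Q\otimes i_I,i_J)=\operatorname{Hom}_{P_J}(\mathcal Q\otimes i_I,R).$$
By Lemma 2.2, $R\!\operatorname{Hom}_G(v_I,v_J)$ is the total complex of the $X(I',J')$, for $I'\supset I$ and $J'\supset J$, placed in position $|I'\setminus I|-|J'\setminus J|$.

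**Step 1: the filtration.** For a lower set $\Omega$, put
$$F_\Omega X(I,J)=\operatorname{Hom}_{P_J}\big(\mathcal Q\otimes C^\infty(Z_\Omega(I,J),R),R\big)\subset X(I,J).$$
By Lemma 2.1(a), these subcomplexes are preserved by the transition maps in $I$ and $J$. Letting $\Omega$ run through the initial segments of the total order defines the filtration.

Let $u$ be maximal in $\Omega$, and write $A,C,D$ for $A(u),C(u),D(u)$. The modules $C^\infty(Z_\Omega(I,J),R)$ are $R$-free. Therefore
$$\mathrm{gr}_uX(I,J):=F_\Omega X(I,J)/F_{\Omega\setminus\{u\}}X(I,J)=\operatorname{Hom}_{P_J}\big(\mathcal Q\otimes C_c^\infty(O_u(I,J),R),R\big)$$
if $(I,J)$ is $u$-admissible, and $\mathrm{gr}_uX(I,J)=0$ otherwise. Between admissible pairs, the transition maps are dual to extension by zero along the open embeddings of Lemma 2.1(b), and to pullback along the homeomorphisms of Lemma 2.1(c).

**Step 2: one orbit.** Let $(I,J)$ be $u$-admissible, and let $x=P_Iu\in O_u(I,J)$. Its stabilizer in $P_J$ is $H=P_J\cap u^{-1}P_Iu$.

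The element $u$ sends $J\cap C$ into $I$. It sends the other elements of $J$ to negative roots outside the span of $I$, because $u^{-1}I>0$. So $M_J\cap u^{-1}M_Iu=M_{J\cap C}$. Hence $H=M_{J\cap C}\ltimes N$, where $N$ is unipotent and thus an increasing union of pro-$p$ groups.

By a *measure* we mean a linear form on locally constant compactly supported functions. For an open pro-$p$ subgroup $\mathsf K\subset P_J$, the $\mathsf K$-invariant measures on $x\mathsf K$ form a free module of rank one. As $\mathsf K$ shrinks, restriction identifies these modules. Call their limit $L(I,J)$. It is a module of germs of measures at $x$. The group $H$ acts on it by powers of $p$, trivially on compact subgroups.

Taking germs of translates identifies the smooth dual of $C_c^\infty(O_u(I,J),R)$ with $\operatorname{Ind}_H^{P_J}L(I,J)$. Indeed, on either side a $\mathsf K$-fixed vector is an arbitrary choice of one scalar for each $\mathsf K$-orbit. So
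$$\mathrm{gr}_uX(I,J)=\Gamma(H,L(I,J)).$$

By Lemma 2.1, all the $O_u(I,J)$ embed compatibly and equivariantly as open subsets of $O_u(A,D\cup C)$. We claim that $L(I,J)=L(A,D\cup C)$ as modules of germs. Take open pro-$p$ subgroups $\mathsf K\subset P_J$ and $\mathsf K'\subset P_{D\cup C}$ with $\mathsf K\subset\mathsf K'$. Some open normal subgroup of $\mathsf K'$ stabilizes the compact open set $x\mathsf K$. Modulo this subgroup, both $x\mathsf K$ and $x\mathsf K'$ are orbits of finite $p$-groups. So the invariant measure of mass $1$ on $x\mathsf K'$ gives $x\mathsf K$ a mass in $p^{\mathbb Z}$. This proves the claim.

The group $M_C$ acts on this common line by $\chi_u$. For $M_\emptyset$, this is the change of variables formula on the open cell $U_u$. On root groups, both characters are trivial.

Finally, the restriction map $\Gamma(H,L(I,J))\to\Gamma(M_{J\cap C},\chi_u)$ is a quasi-isomorphism. Indeed, $N$-coinvariants are exact, so $\mathcal Q\to\mathcal Q_N$ is a map of projective resolutions of the trivial $M_{J\cap C}$-module. The same argument applies to the parabolic subgroup $M_C\cap P_{J\cap C}$ of $M_C$. We obtain quasi-isomorphisms
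$$\mathrm{gr}_uX(I,J)\ \longrightarrow\ \Gamma(M_{J\cap C},\chi_u)\ \longleftarrow\ \Gamma(M_C,i^C_{J\cap C}\otimes\chi_u).\tag{4.1}$$
They commute strictly with the transition maps between admissible pairs. On the middle term, those maps are the identity in $I$ and restriction in $J$.

**Step 3: the total complex.** Now fix arbitrary $I,J$. By (4.1), $\mathrm{gr}_u\simeq\Gamma(M_C,\mathcal T\otimes\chi_u)$. Here $\mathcal T$ has a term $i^C_{J'\cap C}$ in degree $|I'\setminus I|-|J'\setminus J|$ for each $u$-admissible pair with $I'\supset I$ and $J'\supset J$.

There are no such pairs unless $I\subset A$ and $J\subset D\cup C$, so assume both. For fixed $J'\subset D\cup C$, the allowed $I'$ form the interval
$$I\cup u(J'\cap C)\subset I'\subset A.$$
This row is exact unless $I\cup u(J'\cap C)=A$. Hence $\mathcal T$ is exact unless $A\setminus uC\subset I$. Assume this too, so that $u^{-1}(A\setminus I)=C\setminus I_u$.

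The exact rows form a subcomplex. The quotient by it consists of the terms with
$$I'=A,\qquad J\cup(C\setminus I_u)\subset J'\subset D\cup C.$$
If $D\not\subset J$, the quotient is exact, because adding an element of $D\setminus J$ to $J'$ does not change the term. If $D\subset J$, it is the resolution of $v^C_{J_u\cup(C\setminus I_u)}$ from Lemma 2.2, ending in degree
$$|C\setminus I_u|-|(C\setminus I_u)\setminus J|=|J_u\setminus I_u|.$$
This proves Theorem 3. ∎

**Corollary 4.1.** *Let $R=k=\mathbb F_\ell$ with $\ell$ banal. If $u\notin W_\ell$, every $\mathrm{gr}_uX(I,J)$ is acyclic. If $u\in W_\ell\cap W(I,J)$, then*
$$H^*(\mathrm{gr}_u)\cong{\textstyle\bigwedge^*}(k^{\Delta\setminus C(u)})[-|I_u\triangle J_u|].$$
*In particular, $\mathrm{gr}_1\simeq k[-|I\triangle J|]$.*

*Proof.* Combine Theorem 3, (4.1), Lemma 3.2(a) and (3.2). ∎

The same argument proves $(\mathrm{DO}_{\mathbb Q})$, since over $\mathbb Q$ we have $\chi_u\neq1$ on $M_\emptyset$ for all $u\ne1$.

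**Corollary 4.2.** *For $\ell\ne p$, the group $\operatorname{Ext}_G^{|I\triangle J|}(v_I,v_J)$ is nonzero over $\mathbb F_\ell$. If $p\in R^\times$, then $(\mathrm{DO}_R)$ holds if and only if $(\mathrm{DO}_{\mathbb F_\ell})$ holds for every prime $\ell\notin R^\times$.*

*Proof.* Write $\mathcal X_R$ for $R\!\operatorname{Hom}_G(v_I,v_J)$ over $R$, and put $\mathcal X=\mathcal X_{\mathbb Z[1/p]}$. The filtration and the maps (4.1) are natural in $R$. By Lemma 3.1, $\mathcal X$ has finitely generated cohomology groups, and $\mathcal X_R\simeq\mathcal X\otimes^LR$. By $(\mathrm{DO}_{\mathbb Q})$, the rank of $H^n(\mathcal X)$ is $1$ for $n=|I\triangle J|$ and $0$ otherwise.

The universal coefficient theorem now gives the first claim. It also shows that $(\mathrm{DO}_{\mathbb F_\ell})$ is equivalent to the absence of $\ell$-torsion in all the $H^n(\mathcal X)$. This gives the "if" direction. Conversely, $(\mathrm{DO}_R)$ says that $\mathcal X_R\simeq R[-|I\triangle J|]$. This passes to every residue field of $R$, and then descends to its prime field. ∎

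## 5. Banality is necessary

**Proposition 5.1.** *If $(\mathrm{DO}_R)$ holds, then $p\in R^\times$.*

*Proof.* Otherwise $R$ has a residue field $k$ of characteristic $p$. Taking $I=\Delta$ gives $R\Gamma(G,v_J)\simeq R[-|\Delta\setminus J|]$ for all $J$. By Lemmas 2.2 and 3.1, the same holds over $k$. Take $J=\Delta\setminus\{\alpha\}$. The sequence $0\to k\to i_J\to v_J\to0$ and Shapiro's lemma show that $\operatorname{Hom}_{\rm cont}(P_J,k)=H^1(G,i_J)$ has dimension $1$.

On the other hand, $P_J$ has a rational character whose image contains $(F^\times)^m$ for some $m\ge1$. The closure of this image is the product of $\mathbb Z$ and a profinite abelian group with nontrivial pro-$p$ part. So it has two independent continuous homomorphisms to $\mathbb F_p$, a contradiction. ∎

**Proposition 5.2.** *If $\ell\ne p$ is not banal, then $H^n(G,\mathbb F_\ell)\ne0$ for some $n>0$. Hence $(\mathrm{DO}_{\mathbb F_\ell})$ fails.*

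*Proof.* We adapt the Chern class and power arguments of Venkov and Quillen (see [Q]). The finite $\ell$-subgroups of $G$ have bounded order, since each fixes a point of the building. Let $\ell^a>1$ be the largest order.

For a compact open subgroup $\mathsf K$, choose an open normal pro-$p$ subgroup $\mathsf K^+$. Writing $c$ for the total Chern class, put
$$c_{\mathsf K}=c\big(\mathbb C[\mathsf K/\mathsf K^+]\big)^{\ell^a/[\mathsf K:\mathsf K^+]}\ \in\ 1+\prod_{n>0}H^{2n}(\mathsf K,\mathbb F_\ell).$$
This makes sense because the exponent lies in $\mathbb Z_{(\ell)}$, and the group on the right is uniquely divisible by integers prime to $\ell$.

The restriction of $c_{\mathsf K}$ to a finite $\ell$-subgroup $\mathsf S$ is $c(\mathbb C[\mathsf S])^{\ell^a/|\mathsf S|}$. Restriction to a Sylow $\ell$-subgroup is injective. So the classes $c_{\mathsf K}$ are compatible with inclusions and conjugations. For $|\mathsf S|=\ell$, the restriction is $1-z^{(\ell-1)\ell^{a-1}}$, where $z$ generates $H^2(\mathsf S,\mathbb F_\ell)$.

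The components of degree $b=2(\ell-1)\ell^{a-1}$ therefore define a non-nilpotent element $y\in E_2^{0,b}$ in (3.1), for $M=G$ and $V=\mathbb F_\ell$. This spectral sequence is multiplicative for the cup product, and $y$ is central of even degree. If a power of $y$ survives to some page, its $\ell$-th power survives to the next. There are finitely many columns, and column $0$ contains no boundaries. So some power of $y$ gives a nonzero element of $E_\infty$. ∎

## 6. The group $W_\ell$

We use the following standard Bruhat–Tits theory [T, §§1, 3]. Take a special vertex as the origin of the apartment. There is a reduced root system $\Sigma$, with Weyl group $W$ and roots proportional to those of $\Phi$, such that the walls are the hyperplanes $a=n$, for $a\in\Sigma$ and $n\in\mathbb Z$. The group $M_\emptyset$ acts through a lattice $\Lambda$ of translations. It satisfies $Q^\vee\subset\Lambda\subset P^\vee$, where $Q^\vee$ and $P^\vee$ are the coroot and coweight lattices of $\Sigma$.

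Each wall has a parameter, a power of $q$, namely the index of the corresponding step in the filtration of the root group. The parameters are invariant under $\Lambda\rtimes W$. So the parameter of the wall $a=n$ depends only on the parity of $n$. Call it $q_a$ for even $n$ and $q'_a$ for odd $n$. If $q_a\ne q'_a$, then $a(\Lambda)\subset2\mathbb Z$.

An element $m\in M_\emptyset$ that translates by $\lambda$ scales the Haar measure of the root group of $a$ by $(q_aq_a')^{a(\lambda)/2}$. Fix a prime $\ell\neq p$ and a fourth root of $q$ in $\bar{\mathbb F}_\ell$, and define
$$\xi:P^\vee\to\bar{\mathbb F}_\ell^\times,\qquad\xi(\lambda)=\prod_{a>0}(q_aq'_a)^{a(\lambda)/4}.$$
Then
$$\xi(\lambda-u\lambda)=\prod_{a>0,\ ua<0}(q_aq'_a)^{a(\lambda)/2}.\tag{6.1}$$
When $\lambda$ is the translation of $m$, this equals $\chi_u(m)^{-1}$. Hence **$W_\ell$ is the stabilizer of $\xi|_\Lambda$.**

We also use Steinberg's theorem [St] on the connectedness of centralizers of semisimple elements in simply connected groups. It says that the stabilizer in $W$ of a character $\xi:P^\vee\to\bar{\mathbb F}_\ell^\times$ is generated by the reflections $s_a$ with $\xi(a^\vee)=1$.

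**Proposition 6.1.** *If $\ell$ is banal, then $W_\ell$ is generated by reflections. If moreover $q_a=q_a'$ for all $a$, then $W_\ell$ is the stabilizer of $\xi$ on $P^\vee$.*

*Proof.* Let $\Sigma_i$ be an irreducible component, with Weyl group $W_i$.

*Case 1: $q_a\ne q_a'$ for some $a\in\Sigma_i$.* Then $a$ is even on $Q^\vee$. So $\Sigma_i$ has type $C_n$ with $n\ge1$, and $a$ is long. All long roots of $\Sigma_i$ are even on $\Lambda$, so $\Lambda$ projects into $\Lambda_i:=Q_i^\vee=\mathbb Z^n$. The group $W_i$ acts by signed permutations. The stabilizer of any character of $\mathbb Z^n$ is then generated by reflections.

*Case 2: $q_a=q_a'$ for all $a\in\Sigma_i$.* Put $\Lambda_i=P_i^\vee$. Suppose $u\in W_i$ fixes $\xi|_{Q_i^\vee}$. Then $\zeta(\mu)=\xi(\mu-u\mu)$ is a character of $P_i^\vee/Q_i^\vee$. Every nonzero class in this quotient contains a dominant minuscule coweight $\lambda$. Put $\sigma=\sum_{\mu\in W_i\lambda}\xi(-\mu)$. Substituting $u\mu$ for $\mu$ gives $\sigma=\zeta(\lambda)\sigma$.

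Let $w$ run through the minimal representatives of $W_i/\operatorname{Stab}(\lambda)$. If $a>0$ and $wa<0$, then $a(\lambda)=1$. So (6.1) gives
$$\xi(\lambda)\sigma=\sum_w\ \prod_{a>0,\ wa<0}q_a .$$
By the Bruhat decomposition, the right side is the index of a parahoric subgroup in the parahoric subgroup of the origin. It is nonzero modulo the banal prime $\ell$. Hence $\zeta=1$. Thus $\xi|_{Q_i^\vee}$ and $\xi|_{\Lambda_i}$ have the same stabilizer, and it is generated by reflections by Steinberg's theorem.

Finally, $Q^\vee\subset\Lambda\subset\bigoplus_i\Lambda_i$, and the restrictions of $\xi$ to the two outer lattices have the same stabilizer. Both claims follow. ∎

## 7. Proof of Theorem 1

By Corollary 4.2 and §5, it remains to prove that, for $k=\mathbb F_\ell$ with $\ell$ banal, $(\mathrm{DO}_k)$ is equivalent to (ii).

### Necessity of (ii)

Assume $(\mathrm{DO}_k)$.

**Claim.** *Every Bruhat-minimal element $t$ of $W_\ell\setminus\{1\}$ is an extremal reflection.*

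Since $W_\ell$ is a reflection subgroup, $t$ makes negative some positive root $\gamma$ with $s_\gamma\in W_\ell$. Then $ts_\gamma<t$, so $t=s_\gamma$. Write $C=C(t)$ and $D=D(t)$. As $t^2=1$, we have $A(t)=\Delta\setminus D$ and $tC=C$.

For any $K\subset C$, put
$$I=\big(\Delta\setminus(C\cup D)\big)\cup tK,\qquad J=D\cup K.$$
Then $t\in W(I,J)$ and $I_t=J_t=K$, so $H^0(\mathrm{gr}_t)=k$ by Corollary 4.1. Moreover,
$$I\triangle J=(\Delta\setminus C)\sqcup(K\triangle tK),\qquad \Delta\setminus C\ne\emptyset.$$

Order $W$ so that $\{w\le t\}$ is an initial segment, and let $\mathcal F$ be the corresponding step of the filtration. No graded piece has cohomology in negative degrees. Hence $H^0(\mathcal F)$ embeds in $\operatorname{Hom}_G(v_I,v_J)$, which is zero. The only non-acyclic pieces of $\mathcal F$ are $\mathrm{gr}_1$ and $\mathrm{gr}_t$. So the connecting map $H^0(\mathrm{gr}_t)\to H^1(\mathrm{gr}_1)$ is injective, which forces $|I\triangle J|=1$. Thus $|\Delta\setminus C|=1$ and $tK=K$ for all $K\subset C$. This proves the claim.

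Now let $W_i$ be the Weyl group of a component of $\Phi$ with $W_\ell\cap W_i\ne1$. We work with non-divisible roots. Choose a nontrivial element of $W_\ell\cap W_i$ of minimal length. By the claim it is an extremal reflection $s_\beta$, with $\beta>0$. Since $\beta$ is orthogonal to all simple roots but one, it is dominant.

The reflection $s_\beta$ is strictly longer than all its other conjugates. Indeed, if $\gamma>0$ is not dominant, choose a simple root $\alpha$ with $(\alpha,\gamma)<0$. Then $s_\alpha s_\gamma s_\alpha$ is longer than $s_\gamma$ by $2$, and iterating leads to the dominant conjugate of $\gamma$. By minimality, $s_\beta$ is therefore the only one of its conjugates in $W_\ell$. In particular it is central in $W_\ell$.

Suppose $W_\ell\cap W_i$ contains another reflection $s_\gamma$. Then $\gamma\perp\beta$. As $\beta$ is dominant, $s_\gamma$ lies in a proper standard parabolic subgroup of $W_i$. So does any Bruhat-minimal element of $W_\ell\setminus\{1\}$ below $s_\gamma$. This contradicts the claim, because a dominant root has full support in its component. Together with Proposition 6.1, this proves (ii).

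### Sufficiency of (ii)

Assume (ii). Write the generators of $W_\ell$ as $t_\alpha$, for $\alpha$ in a subset $\Theta\subset\Delta$, where $\alpha$ is the simple root moved by $t_\alpha$. The elements of $W_\ell$ are the products $t_S=\prod_{\alpha\in S}t_\alpha$, for $S\subset\Theta$. We have $D(t_S)=S$ and $A(t_S)=C(t_S)=\Delta\setminus S$, and $t_S$ fixes $\Delta\setminus S$ pointwise. Therefore:

- $(I,J)$ is $t_S$-admissible if and only if $I\cap S=\emptyset$ and $J\subset I\cup S$;
- $t_S\in W(I,J)$ if and only if $S\subset J\setminus I$.

**Lemma 7.1.** *For each $\alpha\in\Theta$ there is an idempotent $\tau_\alpha\in\operatorname{End}_G(i_\emptyset)$ with $\tau_\alpha(i_I)=i_{I\cup\{\alpha\}}$ for all $I$.*

*Proof.* Let $\Omega=\{w\le t_\alpha\}$, so that $\Omega\cap W_\ell=\{1,t_\alpha\}$. Put
$$\mathcal H(I,J)=H^0(F_\Omega X(I,J))\subset\operatorname{Hom}_G(i_I,i_J).$$
If $\alpha\notin I$ and $\alpha\in J\subset I\cup\{\alpha\}$, then $(I,J)$ is $t_\alpha$-admissible but not $1$-admissible. By (4.1) and Corollary 4.1, $\mathcal H(I,J)=H^0(M_{J\setminus\{\alpha\}},k)=k$, compatibly with the transition maps. So for $\alpha\notin I$, the maps
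$$\mathcal H(\emptyset,\{\alpha\})\longrightarrow\mathcal H(I,\{\alpha\})\longleftarrow\mathcal H(I,I\cup\{\alpha\})$$
are isomorphisms of lines. Let $\tau:i_\emptyset\to i_{\{\alpha\}}$ generate the first line. Then $0\ne\tau(i_I)\subset i_{I\cup\{\alpha\}}$ whenever $\alpha\notin I$.

For $I=\Delta\setminus\{\alpha\}$, this says that $\tau$ restricts to a nonzero invariant linear form on $i_I$. A special maximal compact subgroup acts transitively on $P_I\backslash G$, and its pro-order is prime to $\ell$. Averaging over it shows that $\tau(1)\ne0$. Normalize $\tau$ so that $\tau(1)=1$.

The pair $(\{\alpha\},\{\alpha\})$ is $1$-admissible but not $t_\alpha$-admissible. So $\mathcal H(\{\alpha\},\{\alpha\})$ is the line spanned by the identity. This line contains the restriction of $\tau$ to $i_{\{\alpha\}}$, which is therefore the identity. Thus $\tau_\alpha=\tau$ has the required properties. ∎

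For $S\subset\Theta$ disjoint from $I$, put
$$V(I,S)=i_I\Big/\sum_{\gamma\in\Delta\setminus(I\cup S)}i_{I\cup\{\gamma\}}=\operatorname{Ind}_{P_{\Delta\setminus S}}^Gv_I^{\Delta\setminus S}.$$
For $\alpha\in S$, the idempotent $\tau_\alpha$ acts on $V(I,S)$. Its image is $V(I\cup\{\alpha\},S\setminus\{\alpha\})$ and its cokernel is $V(I,S\setminus\{\alpha\})$. By induction,
$$V(I,S)\cong\bigoplus_{S'\subset S}v_{I\cup S'}.\tag{7.1}$$

Fix $I,J$, and take $S=\Theta\cap(J\setminus I)$. By Lemma 2.2 for $M_{\Delta\setminus S}$, the module $V(I,S)$ is resolved by the $i_{I'}$ with $I\subset I'\subset\Delta\setminus S$. So $R\!\operatorname{Hom}_G(V(I,S),v_J)$ is the total complex of the $X(I',J')$ for these $I'$ and for $J'\supset J$. Filter it as in §4. Only elements $t_{S'}\in W_\ell$ can contribute.

Suppose one of these pairs $(I',J')$ is $t_{S'}$-admissible. Then $S\subset J'\setminus I'\subset S'$. When $S\subset S'$, the condition $I'\cap S=\emptyset$ is automatic for $t_{S'}$-admissible pairs. The graded piece is then the complex $\mathrm{gr}_{t_{S'}}$ of Theorem 3. It is acyclic unless $S'\subset J\setminus I$, that is, unless $S'=S$. Corollary 4.1 gives
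$$\dim_k\operatorname{Ext}^*_G(V(I,S),v_J)=2^{|S|}.$$

By Corollary 4.2, each of the $2^{|S|}$ summands in (7.1) contributes at least one dimension, in the degree predicted by $(\mathrm{DO}_k)$. So each contributes exactly that. The summand $v_I$ gives $(\mathrm{DO}_k)$. This completes the proof of Theorem 1. ∎

When $\Theta\ne\emptyset$, Lemma 7.1 gives $\operatorname{Hom}_G(i_\emptyset,i_{\{\alpha\}})\ne0$. So the conclusion of Orlik's intermediate result [O, Proposition 15] fails in these cases, although $(\mathrm{DO}_k)$ holds.

## 8. Split groups

Let $G$ be split, let $\ell\ne p$, and let $e$ be the order of $q$ modulo $\ell$. Here $\Sigma=\Phi$, all parameters equal $q$, and $\xi(a^\vee)=q^{\operatorname{ht}(a^\vee)}$. If $d_1,\dots,d_r$ are the degrees of $W$, the prime-to-$p$ part of $|G(\mathbb F_q)|$ is $\prod_j(q^{d_j}-1)$.

The prime-to-$p$ part of the pro-order of the stabilizer of a facet divides
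$$|P^\vee/Q^\vee|\cdot\prod_j(q^{d'_j}-1),\tag{8.1}$$
where the $d_j'$ are the degrees of the reflection subgroup of $W$ attached to the facet. The product divides $\prod_j(q^{d_j}-1)$. The first factor divides $|W|$, which divides $|G(\mathbb F_q)|$. Hence $\ell$ is banal if and only if $e$ divides none of the $d_j$.

### Proof of Corollary 2

We must show that (i) and (ii) hold if and only if every component satisfies one of the following: $e>h$; or $e=h-1$ and the type is not $A$. For banal $\ell$, Proposition 6.1 and Steinberg's theorem show that $W_\ell$ is generated by the $s_a$ with $e\mid\operatorname{ht}(a^\vee)$. So we may argue one component at a time.

- If $e>h$, then $\ell$ is banal and $W_\ell=1$.
- If $e=h$, or if $e=h-1$ in type $A$, then $e$ divides a degree, so $\ell$ is not banal.
- If $e=h-1$ outside type $A$, then $e$ divides no degree. The group $W_\ell$ is generated by the reflection in the highest coroot. Outside type $A$, this reflection is extremal.
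- If $e\le h-2$, there is a coroot of height $e$, and it is not the highest one. Suppose (i) and (ii) hold. Then this coroot is dominant, so it is the highest short root of $\Phi^\vee$. For $\Phi^\vee$ of type $B_n,C_n,F_4,G_2$, that root has height $n,\ 2n-2,\ 8,\ 3$ respectively. These heights divide the degrees $2n,\ 2n-2,\ 8,\ 6$, contradicting (i). ∎

**Example.** Let $G$ be of type $G_2$ with $e=4$, for instance $F=\mathbb Q_2$ and $\ell=5$. The degrees are $2$ and $6$, so $\ell$ is banal. For a suitable labelling $\Delta=\{\alpha,\beta\}$, we have $W_\ell=\{1,t\}$ with $t=s_\alpha s_\beta s_\alpha$, $D(t)=\{\alpha\}$ and $C(t)=\emptyset$. For $I=\{\beta\}$ and $J=\{\alpha\}$, Corollary 4.1 gives $H^0(\mathrm{gr}_t)=\mathbb F_\ell$ and $\mathrm{gr}_1\simeq\mathbb F_\ell[-2]$. Hence $\operatorname{Hom}_G(v_{\{\beta\}},v_{\{\alpha\}})\cong\mathbb F_\ell$, so the formula fails already in degree $0$.

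### Proof of Theorem 4

Here $e=h$, so $\ell>h$, and $\ell$ does not divide $|W|=\prod_j d_j$. The root system of a facet other than a special vertex is a proper subsystem of $\Phi$, and its degrees are less than $h$. By (8.1), the stabilizer of such a facet has pro-order prime to $\ell$. A compact subgroup of a proper Levi subgroup fixes a line in the building pointwise, so its pro-order is also prime to $\ell$.

Since $G$ is adjoint, $\Lambda=P^\vee$. No coroot has height divisible by $h$, so Steinberg's theorem gives $W_\ell=1$. For $u\ne1$, the Levi subgroup $M_{C(u)}$ is proper. Thus (4.1) and Lemma 3.2(a) show that $\mathrm{gr}_u$ is acyclic over $R=\mathbb Z_{(\ell)}$. By Theorem 3,
$$R\!\operatorname{Hom}_G(v_I,v_J)\simeq R\Gamma(G,v_K)[-|J\setminus I|],\qquad \Delta\setminus K=I\setminus J.\tag{8.2}$$

Next we compute $H^*(G,R)$ by (3.1). Row $0$ computes the cohomology of the quotient of the building by $G$, which is contractible. Only special vertices contribute to the higher rows. They form a single orbit, with stabilizer $G(\mathcal O_F)$. Therefore $H^*(G,R)=H^*(G(\mathbb F_q),R)$.

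The number $h$ occurs exactly once among the degrees. So a Sylow $\ell$-subgroup $\mathsf S$ of $G(\mathbb F_q)$ has order the $\ell$-part of $q^h-1$, and we may take it inside a Coxeter torus. It is cyclic, because the primitive $h$-th roots of unity are simple eigenvalues of a Coxeter element.

The normalizer of $\mathsf S$ acts on it through a cyclic group of order dividing $\ell-1$. This group has order exactly $h$. Indeed, it contains the $q$-th power map, which is induced by a Coxeter element. Conversely, each of its elements is induced by an element of $W$, and the eigenvalues of elements of $W$ have order at most $h$.

For an abelian Sylow subgroup, $H^*(G(\mathbb F_q),R)$ is the ring of invariants of the normalizer in $H^*(\mathsf S,R)$ [Sw]. Hence, for $n>0$,
$$H^n(G,R)\cong\begin{cases}R/(q^h-1)&2h\mid n,\\0&\text{otherwise.}\end{cases}$$

Finally, apply $H^*(G,-)$ to the resolution of $v_K$. The resulting spectral sequence has terms $H^b(M_{K'},R)$ in column $-|K'\setminus K|$, for $K'\supset K$. By Lemma 3.2, the rows $b\le r$ leave a single copy of $R$ on the second page, in total degree $|I\setminus J|\le r$. The only other nonzero terms are the groups $H^{2hm}(G,R)$ for $m\ge1$. They lie in one column, in total degrees $2hm-|I\setminus J|$. These degrees are at least $r+2$, since $h\ge r+1$. So there are no further differentials and no extension problems. Applying the shift in (8.2) proves the theorem. ∎
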